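# How Much Is Coordination Worth under Costly Signaling?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner allocates scarce goods to agents who send costly signals. Li and Qiu (2023) show that she gains nothing from coordinating these signals when types are one-dimensional, allocations are monotone, and costs obey a curvature condition. We determine what she can gain without these restrictions. Consider $n$ unit-demand agents with independent types, arbitrary values and arbitrary signaling costs, and any number of goods, each with at least $k$ copies. Every incentive compatible mechanism can be replaced by one in which no agent's signal depends on the others' reports and every type keeps an $\Omega((k/n)^{1/(k+1)})$ share of its utility. This is tight for all $n$ and $k$. As $k$ grows, the best guaranteed share tends to one exactly when $\ln n=o(k)$. Randomized recommendations are essential. With deterministic ones, the worst-case loss under single crossing is a factor $\Theta((n/k)^{(k+1)/(2k+1)})$.

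**JEL:** D47, D61, D82

## 1 Introduction

Applicants for housing, university places and grants usually bear the cost of qualifying before they learn whom they are competing against. A planner could instead collect everyone's claims first, and then decide who should prove what. How much welfare does she give up by not doing so?

Li and Qiu (2023) identify a case in which the answer is none. Items are identical, preferences satisfy single crossing, the allocation is monotone, and a curvature condition called Increasing Certainty Equivalence (ICE) holds. They also show that coordination can help when ICE is reversed, but not by how much. A planner will rarely know whether ICE holds, and her applicants may differ along many dimensions.

Our main result answers the question without ordering types or restricting the shape of costs. Let $N=n/k$. The worst-case value of coordination is a factor $\Theta(N^{1/(k+1)})$ (Theorems 1 and 2). The guarantee holds type by type, preserves exact incentive compatibility, and does not depend on the number of goods or types. It extends to bundles and to non-separable utility.

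The result has two implications. First, the value of coordination is governed by the number of copies of each good. It can be of order $\sqrt n$ for a single prize, but it vanishes for all preferences once $k$ is large relative to $\ln n$. Second, coordination must be distinguished from randomization. Li and Qiu's non-coordination mechanisms use neither, and they can lose a factor of order $\sqrt N$ however large $k$ is (Theorem 3). When $k$ is large relative to $\ln n$, randomization alone removes this loss.

**Example 1.** There is one item, worth 1 to every agent. Each agent has type $H$ with probability $1/n$ and type $L$ otherwise, and the planner cares only about type $H$. For some $\delta\in(0,1/2]$, signal $s\ge0$ costs

$$c_L(s)=s,\qquad c_H(s)=s-\min\{(s-1+\delta)^+,\delta\}.$$

Thus $H$ enjoys a discount of at most $\delta$, and only on signals above $1-\delta$.

*With coordination*, the planner selects one agent who reports $H$, asks him for signal 1, and awards him the item. Type $L$ gains nothing by lying, and welfare is at least $\delta/2$.

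*Without coordination*, an agent uses the discount only if he expects to win with probability above $1-\delta$. To keep collisions that rare, the expected number of such agents must be $O(\delta)$. Whatever else $H$ obtains is also available to $L$. Welfare is therefore $O(\delta^2+1/n)$. At $\delta=n^{-1/2}$, coordination is worth a factor of order $\sqrt n$.

The main difficulty is to show that no environment is worse. Removing coordination exposes agents to a small risk of signaling in vain. This risk can lead a large mass of nearly indifferent types to change their reports and overwhelm a scarce good. Transfers would restore incentives, but none are available. We construct a substitute for them.

Section 2 presents the model and Section 3 the main results. Section 4 treats deterministic recommendations. Section 5 gives sharper bounds for identical items, and Section 6 concludes.

### 1.1 Related Work

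The closest paper is Li and Qiu (2023). Li and Qiu (2026) use it to derive the optimal contest for linear falsification costs. Perez-Richet and Skreta (2024) study random signal requests, with the same option to walk away, for a single agent. To our knowledge, the worst-case value of coordination has not been determined before.

The money-burning literature assumes quasi-linear utility (Hartline and Roughgarden, 2008; Condorelli, 2012; Ezra, 2026), where an all-pay implementation loses nothing. Its approximation bounds measure waste relative to the first best, as do Frankel and Kartik (2026) for signaling games. Our benchmark is the best coordinated mechanism.

Alaei (2014) and Feng, Hartline and Li (2023) reduce multi-agent problems to single-agent ones, and Hashimoto (2018) approximates continuum mechanisms in finite markets. These constructions let an agent's options depend on what others have reported or chosen, which is what we rule out.

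Our proof borrows three ideas. Granting requests with an equalized probability comes from Alaei (2014) and from contention resolution (Chekuri, Vondrák and Zenklusen, 2014). Stand-in types and market-clearing prices for reports come from Hartline, Kleinberg and Malekian (2011), Bei and Huang (2011), and Daskalakis and Weinberg (2012), all of whom use money. Discarding allocation as a payment in log utility comes from Cole, Gkatzelis and Goel (2013). The new ingredients are a uniform bound on such prices (Lemma 3) and a signal-free stage that makes this bound strong enough to be tight.

## 2 Model

There are $n$ agents and finitely many goods. Good $j$ has $k_j$ copies, and $k=\min_j k_j$ satisfies $1\le k<n$. A bundle $B$ is a set of at most $d$ distinct goods. An allocation is feasible if each good $j$ appears in at most $k_j$ bundles.

Agent $i$'s type is drawn independently from a full-support distribution $f_i$ on a finite set $\Theta_i$. His signal lies in an arbitrary set containing a null signal $0$. He maximizes the expectation of $u_i(B,s,\theta)$, where $u_i(\emptyset,0,\theta)=0$. Write $v_i(B,\theta)=u_i(B,0,\theta)$.

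**Assumption 1 (regularity).** Every type has a bundle of positive value. There is $K\ge1$ such that, for all $i,B,s,\theta$,

$$u_i(\emptyset,s,\theta)\le0\quad\text{and}\quad 0\le u_i(B,s,\theta)-u_i(\emptyset,s,\theta)\le K\,v_i(B,\theta).$$

Separable utility $v_i(B,\theta)-c_i(s,\theta)$, with arbitrary nonnegative values and costs, has $K=1$. The finite-type model of Li and Qiu (2023) has one good, $d=1$, and some finite $K$.

**Mechanisms.** A mechanism maps each report profile to a finitely supported lottery over recommended signals and feasible allocations. Each agent sees only his own recommendation. He either sends that signal and receives his bundle, or walks away with utility zero.

**Definition 1.** In a *non-coordination mechanism*, agent $i$'s recommendation is a function of his own report and a random seed drawn independently of all reports. The mechanism is *deterministic* if recommendations do not use the seed. In both cases the allocation may depend on all reports and on the seed.

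**Interim approach.** Let $G_i(\theta')$ be the joint law of agent $i$'s recommendation and bundle when he reports $\theta'$ and the others are truthful. Define

$$U_i(\theta)=\mathbf E_{G_i(\theta)}[u_i(B,s,\theta)],\qquad U_i(\theta;\theta')=\mathbf E_{G_i(\theta')}\Big[\big(\mathbf E[u_i(B,s,\theta)\mid s]\big)^+\Big].$$

The mechanism is incentive compatible (IC) if $U_i(\theta)\ge U_i(\theta;\theta')$ for all $i,\theta,\theta'$. This includes deviations in which an agent misreports and then walks away from some recommendations.

**Principal's payoff.** Welfare is $\sum_i\mathbf E[w_i(\theta_i)U_i(\theta_i)]$, for nonnegative weights that are not all zero. Let $\mathrm{OPT}$, $\mathrm{NC}$ and $\mathrm{DET}$ be its supremum over all IC mechanisms, IC non-coordination mechanisms, and deterministic IC non-coordination mechanisms, respectively.

## 3 Near-Optimality of Non-coordination Mechanisms

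### 3.1 Main Theorem

Let $\psi(z)=ze^{1-z}$, which increases from 0 to 1 on $[0,1]$.

**Theorem 1 (Near-optimality of non-coordination).** *Suppose Assumption 1 holds. For every IC mechanism, there is an IC non-coordination mechanism whose interim utilities satisfy $U_i^\dagger(\theta)\ge\gamma\,U_i(\theta)$ for all $i$ and $\theta$, where*

$$\gamma=\max\left\{c_0\,(dKN)^{-1/(k+1)},\ \ 1-28\sqrt{\frac{\ln(dKn)}{k}}\right\}$$

*and $c_0>0$ is an absolute constant. More generally, one may take $\gamma=(1-6\eta)z$ for any $z\in(0,1)$ and $\eta\in(0,1/6)$ such that*

$$16\,dKN\,z\,\psi(z)^k\le\eta^5.\tag{1}$$

The replacement does not depend on the welfare weights, so the theorem approximates the entire Pareto frontier.

**Proof Sketch.** The full proof is in Appendix A. Invite each agent with probability about $z$, and draw his signal and bundle from $G_i$ independently of everyone else. If reports did not change, each request could be granted with probability $1-\delta$, where $\delta=d\psi(z)^k$.

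Reports do change, so we attach a price to each report. A price $p$ multiplies the probability of everything the agent is offered by $e^{-p}$. In log utility this acts as money, and prices can clear the market for reports up to a small excess.

It remains to keep every price small. For this we sometimes allocate goods for free, by replaying the original mechanism with its signals waived. This gives most types a baseline utility that is large relative to the rationing risk. The probability that a type gains more than $y$ in log utility by lying is then $O(z\delta K/y)$. Under this tail bound, the mass of reports priced above successive thresholds falls geometrically, and prices of $O(z\delta KN)$ suffice. Condition (1) makes them negligible.

### 3.2 Tightness

Let $\Gamma(n,k)$ be the supremum of $\mathrm{OPT}/\mathrm{NC}$ over all environments with $n$ agents, minimum supply $k$, and $d=K=1$.

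**Theorem 2 (The value of coordination).**

*(a) $\Gamma(n,k)=\Theta\big(N^{1/(k+1)}\big)$, uniformly over $1\le k<n$.*

*(b) If $k\to\infty$ and $(\ln N)/k\to\alpha<\infty$, then $\Gamma(n,k)$ converges to the unique $\rho\ge1$ with*

$$\ln\rho+1/\rho-1=\alpha.$$

*In particular, as $k\to\infty$, $\Gamma(n,k)\to1$ if and only if $\ln n=o(k)$.*

The proof is in Appendix B. The lower bounds use identical items and the two types of Example 1. Hence multidimensional types and heterogeneous goods change neither the order of the worst case nor its limit. By Theorem 1, both parts also hold for any fixed $d$ and $K$.

## 4 Deterministic Recommendations

We now return to the class of mechanisms studied by Li and Qiu (2023), keeping single crossing but dropping ICE.

**Assumption 2 (single crossing).** There are $k$ identical items, types are real numbers, and signals lie in $\mathbb R_+$. The utility of receiving an item with probability $x$ is $v_i(\theta)x-c_i(s,\theta)$, where $v_i>0$. The normalized cost $\hat c_i=c_i/v_i$ is continuous and nondecreasing in $s$, vanishes at $s=0$, and reaches 1. For $s'\ge s$, the difference $\hat c_i(s',\theta)-\hat c_i(s,\theta)$ is nonincreasing in $\theta$.

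**Theorem 3.** *Under Assumption 2, the supremum of $\mathrm{OPT}/\mathrm{DET}$ is $\Theta\big(N^{(k+1)/(2k+1)}\big)$, uniformly over $1\le k<n$.*

The proof is in Appendix C. The upper bound uses allocations that depend on signals alone, as Li and Qiu require. The lower bound holds even if allocations may depend on reports.

For one item the loss is of order $n^{2/3}$, compared with $n^{1/2}$ when randomization is allowed. In the worst case the planner wishes to help a middle type. With a random recommendation she can do so while a higher type takes a cheaper option, so the allocation is non-monotone. With a deterministic recommendation, the higher type follows the middle type and crowds him out.

## 5 Discussions

### 5.1 Identical Items

With identical items and separable utility, prices are unnecessary and the constants are small. Let $\mathrm{FB}$ be first-best welfare, attained when types are observed and no signals are sent.

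**Proposition 1.** *With $k$ identical items and separable utility, for every $z\in(0,1)$,*

$$\mathrm{NC}\ge z\big(\mathrm{OPT}-\psi(z)^k\,\mathrm{FB}\big).$$

*Consequently, $\mathrm{OPT}\le(e+1)\,\mathrm{NC}^{k/(k+1)}\,\mathrm{FB}^{1/(k+1)}$.*

A uniform lottery gives $\mathrm{NC}\ge\mathrm{FB}/N$. With 100,000 applicants and 1,000 places, taking $z=0.88$ shows that non-coordination attains at least 85% of optimal welfare, whatever the costs and weights.

### 5.2 The Classic Sorting Condition

The polynomial bounds require either unequal weights or high types with high costs. In the textbook case the value of coordination is much smaller, though still unbounded.

**Proposition 2.** *In addition to Assumption 2, suppose that all weights equal 1, that $v_i$ is nondecreasing, and that $c_i(s',\theta)-c_i(s,\theta)$ is nonincreasing in $\theta$ for $s'\ge s$. Then the supremum of $\mathrm{OPT}/\mathrm{NC}$ is $\Theta\big((\ln 2N)^{1/(k+1)}\big)$.*

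Both propositions are proved in Appendix D.

## 6 Conclusions

Exact optimality of non-coordination depends on the curvature of costs. Approximate optimality requires only enough copies of each good, and we have found how many are enough.

Two limits remain. Theorem 1 preserves utilities but may change the allocation, so it does not cover a planner with a separate matching objective. It also relies on independent types. With aggregate uncertainty, the others' reports reveal whether signaling is worthwhile, and the value of coordination in that setting is open.

## Appendix A: Proof of Theorem 1

We use the Chernoff bound in the following form. If $X$ is a sum of independent indicators with mean at most $zm$, where $z\in(0,1)$, then

$$\Pr[X\ge m]\le z^m\,\mathbf E[z^{-X}]\le\psi(z)^m.\tag{2}$$

### A.1 Prices without Money

Fix a full-support distribution $f$ on a finite set $\Theta$, and a nonnegative matrix $A(\theta,\theta')$. Given prices $p:\Theta\to\mathbb R_+$, a *choice rule* assigns to each type $\theta$ a distribution over the labels $\theta'$ that maximize $e^{-p(\theta')}A(\theta,\theta')$. Types whose row of $A$ is zero choose nothing. The *demand* $D(\theta')$ is the probability that $\theta'$ is chosen when $\theta\sim f$.

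**Lemma 1.** *Let $P>0$ and let $h$ be convex and differentiable. There are prices in $[0,P]$ and a choice rule such that $D(\theta')\le f(\theta')h'(p(\theta'))$ whenever $p(\theta')<P$, and $D(\theta')\ge f(\theta')h'(p(\theta'))$ whenever $p(\theta')>0$.*

*Proof.* Over $[0,P]^\Theta$, minimize the convex function

$$\sum_\theta f(\theta)\max_{\theta'}\big[\ln A(\theta,\theta')-p(\theta')\big]+\sum_{\theta'}f(\theta')h(p(\theta')),$$

where the first sum omits zero rows. Its subgradients are the vectors $fh'(p)-D$, with $D$ the demand of a choice rule. The claim is the first-order condition at a minimizer. ∎

**Lemma 2.** *There are prices and a choice rule such that $b=e^{-p}$ satisfies $bD\le f$ pointwise and $f\{b\le y\}\le y$ for all $y>0$.*

*Proof.* Apply Lemma 1 with $h(p)=e^p$ and $e^P>1/\min f$. No price equals $P$, since that label would have demand above 1. So $bD\le f$, with equality wherever $b<1$. For $y<1$, we get $f\{b\le y\}=\sum_{b(\theta')\le y}b(\theta')D(\theta')\le y$. For $y\ge1$ the claim is trivial. ∎

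**Lemma 3.** *Suppose $A>0$, and let $R(\theta)=\max_{\theta'}\ln\frac{A(\theta,\theta')}{A(\theta,\theta)}$. Suppose there is $a>0$ with $f\{R>y\}\le a/y$ for all $y>0$. Then, for any $\eta,\beta\in(0,1]$, there are prices at most $8a/(\eta^2\beta)$ and a choice rule with*

$$\sum_{\theta'}\big(D(\theta')-(1+\eta)^2f(\theta')\big)^+\le\beta.$$

*Proof.* Put $g=1+\eta$ and $P_\ell=a(g^\ell-1)/\eta^2$. Let $m$ be the least integer with $g^{2-m}\le\beta$. Then $g^m<g^3/\beta$, so $P_m\le8a/(\eta^2\beta)$. Apply Lemma 1 with $P=P_m$ and $h(p)=g^2p$, and let $T_\ell=\{p\ge P_\ell\}$.

If type $\theta$ chooses $\theta'$, then $p(\theta)\ge p(\theta')-R(\theta)$. So a type that chooses a label in $T_\ell$ either belongs to $T_{\ell-1}$ or has $R>P_\ell-P_{\ell-1}=ag^{\ell-1}/\eta$. Labels in $T_\ell$ have positive prices when $\ell\ge1$. Therefore

$$g^2f(T_\ell)\le D(T_\ell)\le f(T_{\ell-1})+\eta\,g^{1-\ell}.$$

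Starting from $f(T_0)=1$, induction gives $D(T_\ell)\le g^{2-\ell}$ and $f(T_\ell)\le g^{-\ell}$. Hence $D(T_m)\le\beta$. Outside $T_m$, Lemma 1 gives $D\le g^2f$. ∎

### A.2 The Construction

Fix an IC mechanism and $z,\eta$ satisfying (1). Put

$$\lambda=\frac z{1+4\eta},\qquad\delta=\min\{1,d\psi(z)^k\},\qquad\text{so that}\qquad\lambda\delta K\le\frac{\eta^5}{16N}.\tag{3}$$

Steps 1 and 2 concern one agent, whose index we omit.

**Step 1: Baseline utility.** Let $V(\theta,\theta')=\mathbf E_{G(\theta')}[v(B,\theta)]$ and $V(\theta)=V(\theta,\theta)$. Apply Lemma 2 to this matrix. Call the resulting multipliers $b$, the choice rule $\sigma_0$, and the demand $D_0$. Define

$$\phi(\theta)=\frac\eta2\Big[\frac1N\max_Bv(B,\theta)+\max_{\theta'}b(\theta')V(\theta,\theta')\Big].$$

Then $\phi(\theta)>0$ and

$$\phi(\theta)\ge\frac\eta2\Big(\frac1N+b(\theta)\Big)V(\theta).\tag{4}$$

**Step 2: Prices.** Let $U^\delta(\theta;\theta')$ be defined as $U(\theta;\theta')$, with $u(B,s,\theta)$ replaced by $(1-\delta)u(B,s,\theta)+\delta u(\emptyset,s,\theta)$. Assumption 1 and IC give

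$$0\le U^\delta(\theta;\theta')\le U(\theta),\qquad U^\delta(\theta;\theta)\ge U(\theta)-\delta KV(\theta).\tag{5}$$

Put $A(\theta,\theta')=\phi(\theta)+(1-\eta)\lambda U^\delta(\theta;\theta')$. By (4) and (5),

$$R(\theta)\le\frac{\lambda\delta KV(\theta)}{\phi(\theta)}\le\frac a{b(\theta)},\qquad\text{where } a=\frac{2\lambda\delta K}\eta.$$

By Lemma 2, $f\{R>y\}\le f\{b\le a/y\}\le a/y$. Apply Lemma 3 with $\beta=\eta/N$ to obtain prices $p$, a choice rule $\sigma$, and demand $D$. By (3), every price is at most $16\lambda\delta KN/\eta^4\le\eta$.

**Step 3: An indirect game.** Each agent names a bundle, a replay label $\theta^0$ (or none), and a signaling label $\theta'$. Write $t=e^{-p(\theta')}$ for his multiplier. The planner then draws one of three stages.

- *Raffle, with probability $\eta/2$.* She selects $k$ agents uniformly. Each of them receives his named bundle with probability $t$. No signals are sent.

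- *Replay, with probability $\eta/2$.* An agent who named $\theta^0$ is admitted with probability $b(\theta^0)$, and his stand-in is then $\theta^0$. Every other agent gets an independent stand-in drawn in proportion to his own $f-bD_0$ (from $f$ if this measure is zero). The planner runs the original mechanism on the stand-ins and waives all signals. Each admitted agent receives the resulting bundle with probability $t$.

- *Signaling, with probability $1-\eta$.* Independently across agents, each is invited with probability $\lambda t$, and a pair $(s,B)$ is drawn for him from $G(\theta')$. He sees $s$ and may decline. If he sends $s$, a request for $B$ is filed on his behalf.

The first two stages are feasible by construction. The proposed strategy names a favorite bundle, draws $\theta^0$ from $\sigma_0$ and $\theta'$ from $\sigma$, and sends or declines $s$ optimally, as in $U^\delta(\theta;\theta')$.

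We now specify how requests are granted. Let $q_{ij}(\theta')$ be the probability that $j\in B$ under $G_i(\theta')$. Feasibility of the original mechanism gives $\sum_i\mathbf E_{f_i}[q_{ij}]\le k_j$. Under the proposed strategies, requests in the signaling stage are independent across agents. By Lemma 3, the expected number of requests for good $j$ is at most

$$\lambda\sum_i\sum_{\theta'}D_i(\theta')q_{ij}(\theta')\le\lambda\big[(1+\eta)^2k_j+n\beta\big]\le zk_j.$$

Call $B$ *available* to agent $i$ if, for each $j\in B$, fewer than $k_j$ other agents request $j$. By (2) and a union bound, this event has probability $\pi_i(B)\ge1-\delta$. Grant a request only when it is available, and then with probability $(1-\delta)/\pi_i(B)$, taken to be zero if $\delta=1$. The allocation is always feasible. Any request by agent $i$ is granted with probability exactly $1-\delta$.

**Step 4: Incentives.** Suppose the others use the proposed strategies. Their stand-ins are then independent and distributed according to the priors. The best payoff that type $\theta$ can obtain after naming $(B,\theta^0,\theta')$ is

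$$e^{-p(\theta')}\Big[\frac\eta{2N}v(B,\theta)+\frac\eta2b(\theta^0)V(\theta,\theta^0)+(1-\eta)\lambda U^\delta(\theta;\theta')\Big].$$

The proposed strategy maximizes this expression, so it is an equilibrium with payoff $U^\dagger(\theta)=\max_{\theta'}e^{-p(\theta')}A(\theta,\theta')$.

Form the direct mechanism that plays this strategy for each reported type and recommends the signal the strategy would send. Every deviation in it is also available in the game, so it is IC. Let the seed contain the stage and all the private draws for each agent and each possible report. Each recommendation then depends only on the agent's own report and the seed.

**Step 5: Utility.** By (3) and (4), $\phi(\theta)\ge\lambda\delta KV(\theta)$. Using (5),

$$U^\dagger(\theta)\ge e^{-\eta}A(\theta,\theta)\ge e^{-\eta}(1-\eta)\lambda\,U(\theta)\ge(1-6\eta)z\,U(\theta).$$

For the first explicit bound, take $\eta=1/12$ and $z=e^{-1}\big(\eta^5/(16dKN)\big)^{1/(k+1)}$. Condition (1) holds because $z\psi(z)^k\le(ez)^{k+1}$.

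For the second, take $\eta=4\sqrt{\ln(dKn)/k}$ and $z=1-\eta$. The bound is vacuous unless $\eta<1/6$. In that case $\psi(z)^k\le e^{-k\eta^2/2}=(dKn)^{-8}$. The left side of (1) is then at most $16n^{-7}$, whereas $\eta^5\ge16n^{-5/2}$. Finally, $(1-6\eta)(1-\eta)\ge1-7\eta$. ∎

## Appendix B: Proof of Theorem 2

The following lemma limits how many uncoordinated agents can be nearly sure of winning.

**Lemma 4.** *Let $p,\delta\in(0,1/2]$. Let $E_1,\dots,E_n$ be events that, conditional on the seed, are independent with probabilities at most $p$. Let $X$ be the number that occur. Suppose $k$ identical items are allocated so that, conditional on $E_i$, agent $i$ wins with probability at least $1-\delta$. For $\lambda\in(p,1]$, put*

$$\Delta(\lambda)=e^{-\lambda k/(1-p)}\,\frac{((\lambda-p)k)^{k+1}}{\lambda k\,(k+1)!}.$$

*Then (i) $\mathbf EX\le\lambda k/(1-\delta/\Delta(\lambda))$ whenever $\delta<\Delta(\lambda)$, and (ii) $\mathbf EX\le176\,k(\delta^{1/k}+p)$.*

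*Proof.* Feasibility gives $\mathbf E\min\{X,k\}\ge(1-\delta)\mathbf EX$, that is, $\mathbf E(X-k)^+\le\delta\,\mathbf EX$.

Condition on a seed for which $X$ has mean $\mu\ge\lambda k$. Retain each event independently with probability $t=\lambda k/\mu$, and let $X'$ be the new count. Since $\mathbf E\min\{X',k\}\ge t\,\mathbf E\min\{X,k\}$, we have $\mathbf E(X'-k)^+\le t\,\mathbf E(X-k)^+$.

The retained events have probabilities $p_i\le p$ that sum to $\lambda k$. Their elementary symmetric polynomials satisfy $(\ell+1)e_{\ell+1}\ge(\lambda k-\ell p)e_\ell$. Therefore

$$\Pr[X'=k+1]\ge e_{k+1}\prod_i(1-p_i)\ge\lambda k\,\Delta(\lambda),$$

and so $\mathbf E(X-k)^+\ge\Delta(\lambda)\mu$. It follows that, for every seed, $\mathbf E(X-k)^+\ge\Delta(\lambda)(\mu-\lambda k)$. Averaging over seeds proves (i).

For (ii), put $\lambda=44(\delta^{1/k}+p)$. If $\lambda>1/2$, use $\mathbf EX\le k/(1-\delta)\le4\lambda k$. Otherwise, $k^k\ge k!$ and $k+1\le2^k$ give $\Delta(\lambda)\ge\frac12(\lambda/4e)^k\ge2\delta$, and (i) applies. ∎

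Take the preferences and weights of Example 1, with $k$ items and $\Pr[H]=p=1/N\le1/2$.

**Coordination.** Select uniformly as many agents reporting $H$ as possible, up to $k$. Ask each for signal 1 and give him an item. This mechanism is IC. The number $Y$ of $H$ types has mean $k$, so $\mathbf E(Y-k)^+=\frac12\mathbf E|Y-k|\le\frac12\sqrt k$. Hence

$$\mathrm{OPT}\ge\delta\,\mathbf E\min\{Y,k\}\ge\delta k\Big(1-\frac1{2\sqrt k}\Big).\tag{6}$$

**Non-coordination.** Since $c_H(s)\ge\min\{s,1-\delta\}$, every $x\in[0,1]$ satisfies

$$x-c_H(s)\le(x-s)^++\delta\,\mathbf 1[x>1-\delta].\tag{7}$$

Fix an IC non-coordination mechanism. Let $x_i(s)$ be agent $i$'s winning probability given report $H$ and recommendation $s$. Let $E_i$ be the event that $\theta_i=H$ and $x_i(s_i)>1-\delta$. These events satisfy the hypotheses of Lemma 4.

Type $L$ can report $H$ and walk away when he wishes. So (7) gives $pU_i(H)\le pU_i(L)+\delta\Pr[E_i]$. Feasibility gives $(1-p)\sum_iU_i(L)\le k$. Welfare is therefore at most

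$$2pk+\delta\,\mathbf EX.\tag{8}$$

**Part (a).** The upper bound is Theorem 1. For the lower bound we may assume $N\ge4$, because $\Gamma\ge1$. Take $\delta=p^{k/(k+1)}$. Lemma 4(ii) and (8) give $\mathrm{NC}=O(pk)$. By (6), the ratio is $\Omega(\delta/p)=\Omega(N^{1/(k+1)})$.

**Part (b).** The equation for $\rho$ says that $\psi(1/\rho)=e^{-\alpha}$. For fixed $z<1/\rho$, we have $N\psi(z)^k\to0$. So (1) eventually holds for any fixed $\eta$, and $\limsup\Gamma\le\rho$. This settles the case $\alpha=0$.

If $\alpha>0$, then $p\to0$. Fix $\lambda\in(1/\rho,1)$ and take $\delta=\Delta(\lambda)/k$. Stirling's formula gives $\delta^{1/k}\to\psi(\lambda)\in(e^{-\alpha},1)$, so $\delta\to0$ and $p/\delta\to0$. By (6), (8) and Lemma 4(i),

$$\frac{\mathrm{OPT}}{\mathrm{NC}}\ge\frac{1-1/(2\sqrt k)}{2p/\delta+\lambda/(1-1/k)}\longrightarrow\frac1\lambda.$$

Let $\lambda$ decrease to $1/\rho$. The theorem's last sentence follows by passing to subsequences, using (a) when $(\ln N)/k\to\infty$. ∎

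## Appendix C: Proof of Theorem 3

Write $Q_i(\theta)$ for the interim winning probability.

**Upper bound.** Divide each type's utility by $v_i(\theta)$ and multiply its weight by $v_i(\theta)$. Let $W$ be the sum of the expected weights. A uniform lottery gives $\mathrm{DET}\ge W/N$. Put $\beta=N^{-k/(2k+1)}$ and $z=\beta^{1/k}/e$, so that $\psi(z)^k\le\beta$.

Fix an IC mechanism and let $Z_i=\{\theta:U_i(\theta)>\beta\}$. Higher types have lower normalized costs, so IC makes $Z_i$ an upper set. Since $U_i\le Q_i$, Markov's inequality gives $\sum_if_i(Z_i)\le k/\beta$.

Let $\tau$ be the highest type outside $Z_i$, and choose $s_i^*$ with $\hat c_i(s_i^*,\tau)=1$. If there is no such type, put $s_i^*=0$. For $\theta\in Z_i$, let $y_i(\theta)=1-\hat c_i(s_i^*,\theta)$. We claim that

$$U_i(\theta)\le\beta+y_i(\theta).\tag{9}$$

This is trivial when $s_i^*=0$. Otherwise, for all $x\le1$ and all $s$,

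$$x-\hat c_i(s,\theta)\le\big(x-\hat c_i(s,\tau)\big)^++y_i(\theta).$$

For $s\le s_i^*$ this follows from single crossing, and for $s>s_i^*$ from monotonicity in $s$. Taking expectations and using IC for type $\tau$ proves (9).

For a fixed set $I$ of invited agents, let $x_i(I)$ be the probability that fewer than $k$ other invited agents $i'$ have types in $Z_{i'}$. Offer each $i\in I$ an item with probability $x_i(I)$ in return for signal $s_i^*$. Types outside $Z_i$ cannot gain, and we let them decline. The offers can therefore be honored by the granting rule of Step 3. This is a deterministic IC non-coordination mechanism whose allocation depends only on signals.

Now invite each agent independently with probability $z\beta$. By (2), $\mathbf E[x_i(I)\mid i\in I]\ge1-\beta$. By (9), every type's utility, averaged over $I$, is at least $z\beta(U_i(\theta)-2\beta)$. Some fixed $I$ attains at least the average welfare, so $\mathrm{DET}\ge z\beta(\mathrm{OPT}-2\beta W)$. Thus

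$$\frac{\mathrm{OPT}}{\mathrm{DET}}\le\frac1{z\beta}+2\beta N=(e+2)N^{(k+1)/(2k+1)}.$$

**Lower bound.** We may assume $N\ge8$. Put $\delta=N^{-k/(2k+1)}\le1/2$. Add to Example 1 a top type $H^+$, with value 1, weight zero, and cost $c_H(s)-\min\{s,\delta\}$. Assumption 2 holds. Let $\Pr[H]=1/(4n)$ and $\Pr[H^+]=p=1/(8N\delta)$. Then $p\le\delta^{1/k}$ and $\Pr[L]\ge1/2$.

Consider the following interim outcomes.

- Report $L$ yields nothing.
- Report $H$ yields, with probability $1/2$, a sure item in return for signal 1.
- Report $H^+$ yields an item with probability $\delta$ in return for signal $\delta$.

The last two reports give the types $(L,H,H^+)$ utilities $(0,\delta/2,\delta)$ and $(0,0,\delta)$, respectively. So these outcomes are IC.

They are also feasible. Select an agent reporting $H$ only if no one else reports $H$, which has probability at least $3/4$. Let each agent reporting $H^+$ file a request with probability $2\delta$. Grant it only if no one reports $H$ and fewer than $k$ others file. By Markov's inequality this has probability at least $1/2$. Randomize further to make both probabilities exactly $1/2$. The mechanism has $\sum_iU_i(H)=n\delta/2$.

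Now fix a deterministic IC non-coordination mechanism. Suppose it gives $(x,s)$ to type $H$ of agent $i$ and $(x',s')$ to his type $H^+$. By (7), $U_i(H)\le U_i(L)+\delta$.

We claim that $U_i(H)\le U_i(L)$ unless $x'>1-\delta$. If $s<\delta$, then $c_H(s)=s$ and the claim follows from IC for $L$. If $s\ge\delta$, IC for $H^+$ gives $U_i(H)\le x'-c_H(s')$. When $x'\le1-\delta$, this is at most $U_i(L)$ by (7).

Let $m$ be the number of agents with $x'>1-\delta$. Apply Lemma 4(ii) to the events $\{\theta_i=H^+\}$ for these agents. This gives $mp\le352\,k\delta^{1/k}$, so $\delta m=O(kN\delta^{2+1/k})=O(k)$. Since $\sum_iU_i(L)\le2k$, we obtain $\sum_iU_i(H)=O(k)$. The ratio is $\Omega(N\delta)=\Omega(N^{(k+1)/(2k+1)})$. ∎

## Appendix D: Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Fix an IC mechanism. Run only the signaling stage of Step 3, with zero prices, invitation probability $z$, and $\delta=\psi(z)^k$. Consider a type with value $v$, whose original winning probability is $Q$ and whose original expected cost is $C$. Conditional on being invited, let his best response file a request with probability $Q'$ at expected cost $C'$. Original IC and optimality of the best response give

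$$vQ-C\ge vQ'-C',\qquad(1-\delta)vQ'-C'\ge(1-\delta)vQ-C.$$

Adding these yields $Q'\le Q$. The expected number of requests is thus at most $zk$. By (2), each can be granted with probability exactly $1-\delta$. The type obtains at least $z(vQ-C-\delta vQ)$. Passing to the direct mechanism as in Step 4 and summing with weights proves the first claim. For the second, take $z=e^{-1}(\mathrm{NC}/\mathrm{FB})^{1/(k+1)}$ and use $\psi(z)\le ez$. ∎

**Proof of Proposition 2.** *Upper bound.* Hartline and Roughgarden (2008) prove the following for $k$ identical items and quasi-linear utility. There is a truthful mechanism with nonnegative payments in which the agents' total expected utility is at least an $\Omega(1/\ln2N)$ share of the maximum total value.

Apply it to the values $v_i(\theta_i)$. Index one agent's types in increasing order by $\ell\ge1$, and let $Q_\ell$ be his interim allocation, which is nondecreasing. By truthfulness, his interim utility is at most $v_1Q_1$ at the lowest type. It rises by at most $(v_\ell-v_{\ell-1})Q_\ell$ from type $\ell-1$ to type $\ell$.

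Implement the same allocation with signals, as in Li and Qiu (2023). Put $s_1=0$, and choose $s_\ell\ge s_{\ell-1}$ to make type $\ell-1$ indifferent between $(Q_{\ell-1},s_{\ell-1})$ and $(Q_\ell,s_\ell)$. Single crossing makes this IC. Utility starts at $v_1Q_1$. Because costs fall with the type, it rises by at least $(v_\ell-v_{\ell-1})Q_\ell$ at each step. Hence $\mathrm{NC}=\Omega(\mathrm{FB}/\ln2N)$, and Proposition 1 gives the bound.

*Lower bound.* Let $m=1+\lfloor\log_2N\rfloor$. We may assume $m\ge4$. Put $\delta=m^{-k/(k+1)}$. The types are $1,\dots,m$, and type $\ell$ has value $\ell$. Each type $\ell<m$ has probability $2^{-\ell}$ and cost $s$. Type $m$ has probability $p=2^{1-m}\ge1/N$ and cost $m\,c_H(s/m)$.

Select up to $k$ agents reporting $m$, and give each an item in return for signal $m$. This is IC, and as in (6) it gives $\mathrm{OPT}\ge m\delta k/2$.

Now fix an IC non-coordination mechanism, and define $E_i$ as in Appendix B, with $m$ in place of $H$. Write $U_i(0)=0$. IC and (7) imply

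$$U_i(\ell)\le U_i(\ell-1)+Q_i(\ell)+\mathbf 1[\ell=m]\,m\delta\Pr[E_i\mid\theta_i=m].$$

Since $\Pr[\theta_i\ge\ell]\le2f_i(\ell)$, welfare is at most $2k+m\delta\,\mathbf EX$. This is $O(k)$ by Lemma 4(ii), because $m\delta^{1+1/k}=1$ and $mp\le1$. The ratio is $\Omega(m\delta)=\Omega(m^{1/(k+1)})$. ∎

## References

Alaei, S. (2014). Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM Journal on Computing*.

Bei, X. and Huang, Z. (2011). Bayesian incentive compatibility via fractional assignments. *SODA*.

Chekuri, C., Vondrák, J., and Zenklusen, R. (2014). Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM Journal on Computing*.

Cole, R., Gkatzelis, V., and Goel, G. (2013). Mechanism design for fair division: Allocating divisible items without payments. *EC*.

Condorelli, D. (2012). What money can't buy: Efficient mechanism design with costly signals. *Games and Economic Behavior*.

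Daskalakis, C. and Weinberg, S. M. (2012). Symmetries and optimal multi-dimensional mechanism design. *EC*.

Ezra, T. (2026). Money burning mechanism design: From welfare to surplus. arXiv:2608.01693.

Feng, Y., Hartline, J. D., and Li, Y. (2023). Simple mechanisms for non-linear agents. *SODA*.

Frankel, A. and Kartik, N. (2026). How wasteful is signaling? arXiv:2601.14454.

Hartline, J. D., Kleinberg, R., and Malekian, A. (2011). Bayesian incentive compatibility via matchings. *SODA*.

Hartline, J. D. and Roughgarden, T. (2008). Optimal mechanism design and money burning. *STOC*.

Hashimoto, T. (2018). The generalized random priority mechanism with budgets. *Journal of Economic Theory*.

Li, Y. and Qiu, X. (2023). Mechanism design under costly signaling: the value of non-coordination. arXiv:2302.09168.

Li, Y. and Qiu, X. (2026). Allocating resources under strategic misrepresentation. arXiv:2603.04173.

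Perez-Richet, E. and Skreta, V. (2024). Score-based mechanisms. arXiv:2403.08031.
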